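\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Short proofs of two coherence theorems]{Short proofs of two coherence theorems\\ for completed group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

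\begin{abstract} We give short proofs, in stronger form, of the two theorems of Burns, Kuang and Liang on the coherence of $\ZZ[[G]]$. \end{abstract}

\maketitle

\section{Introduction}

A ring $R$ is `left coherent' if its finitely generated left ideals are all finitely presented. More generally, for $n\ge 1$, it is `left $n$-coherent' in the sense of Costa \cite{costa} if $\ker(\theta_n)$ is finitely generated whenever
\begin{equation}\label{resolution}
F_n \xrightarrow{\theta_n} F_{n-1} \to \cdots \to F_1 \xrightarrow{\theta_1} F_0 \to M \to 0
\end{equation}
is an exact sequence of left $R$-modules with each $F_i$ free of finite rank. Coherence is the case $n=1$, and the condition weakens as $n$ grows.

This note concerns the ring $\ZZ[[G]] = \varprojlim_U \ZZ[G/U]$, where $G$ is a profinite group and $U$ ranges over its open normal subgroups. Inversion in $G$ identifies this ring with its opposite. The left and right versions of each condition therefore agree, and we work with left modules throughout.

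Burns, Kuang and Liang \cite{bkl} prove two main theorems about $\ZZ[[G]]$, one negative and one positive, and we shall reprove both. The negative one, \cite[Th. 1.1]{bkl}, is the following statement for groups that are `countably based', meaning that the identity has a countable basis of neighbourhoods. The argument in \S\ref{first proof} does not need that hypothesis.

\begin{theorem}\label{first thm} Let $G$ be a profinite group in which some Sylow subgroup contains an element of infinite order. Then $\ZZ[[G]]$ is not coherent on either side. \end{theorem}

The positive one, \cite[Th. 1.2]{bkl}, asserts $(d+3)$-coherence for compact $p$-adic analytic groups of rank (that is, dimension) $d$. In \S\ref{second proof} we obtain a better bound for a larger class of groups. We write $\cd(G)$ for the supremum, over all primes $\ell$, of the cohomological $\ell$-dimensions $\cd_\ell(G)$.

\begin{theorem}\label{second thm} Let $G$ be a countably based profinite group that has an open subgroup $U$ with $\cd(U)\le d$. Then $\ZZ[[G]]$ is $(d+1)$-coherent.

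In particular, $\ZZ[[G]]$ is $(d+1)$-coherent, and so also $(d+3)$-coherent, for every compact $p$-adic analytic group $G$ of dimension $d$. \end{theorem}

The main simplification is to prove that $\ker(\theta_{d+1})$ is a \emph{direct summand} of $F_{d+1}$ over $\ZZ[[U]]$. This is stronger than finite generation but easier to establish, because it can be tested modulo each prime (Proposition \ref{splitting}). That elementary test replaces the Nakayama Lemma for pro-discrete modules, the divisibility theorem for Tor-groups and the proof that the kernel is pro-discrete \cite[Props. 3.3, 3.4 and 3.6]{bkl}, as well as the use of maximal orders and the Forster--Swan Theorem. For Theorem \ref{first thm} we use an ideal with generators of the form $\pi-1$ and $\pi^a-1$. Its relations are found by one division in $\ZZ_p[[G]]$, which replaces the computations with derived limits and characters in \cite[Props. 2.1 and 2.2]{bkl}.

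Several ideas are taken from \cite{bkl}. In the first proof these are to build a two-generator ideal from $\pi-1$ and an irrational $p$-adic integer $a$, and to detect infinite generation by means of the augmentation. In the second they are to pass to an open subgroup, to reduce a torsion-free resolution modulo a prime, and to invoke the theorems of Brumer \cite{brumer} and Serre \cite{serre}. The $2$-coherence of $\ZZ[[\ZZ_p]]$ is due to Burns and Daoud \cite{iit}, whose work we know only through the account in \cite{bkl}. Finally, the first half of the proof of Proposition \ref{splitting} is a standard local-global argument for lattices over orders. The second half is an infinite version of a device familiar from Villamayor's flatness criterion (see \cite[Prop. 2.2]{chase}).

\section{Non-coherence results}

\subsection{The proof of Theorem \ref{first thm}}\label{first proof}

Let $\pi$ be an element of infinite order in a Sylow $p$-subgroup of $G$, so that $H := \{\pi^b : b\in \ZZ_p\}$ is isomorphic to $\ZZ_p$. Put
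\[ R := \ZZ[[G]] \subset \Lambda := \ZZ_p[[G]] \quad\text{and}\quad x := \pi-1. \]
Let $\varepsilon\colon \Lambda\to\ZZ_p$ be the augmentation, and write $\lambda_U$ for the image of $\lambda\in\Lambda$ in $\ZZ_p[G/U]$.

Since $\pi$ has $p$-power order in each $G/U$, the powers of $x$ tend to $0$ in the compact ring $\Lambda$. For $b\in\ZZ_p$ we may therefore define $u_b := \sum_{k\ge 1}\binom{b}{k}x^{k-1}\in\Lambda$. The binomial theorem, extended by continuity in $b$, gives
\begin{equation}\label{binomial}
\pi^b-1 = u_bx = xu_b \quad\text{and}\quad u_b - b\in \Lambda x.
\end{equation}
We fix $a\in\ZZ_p\setminus\QQ$ and consider the left ideal $I := R\cap \Lambda x$ of $R$.

\begin{proposition}\label{division} With this notation, the following hold.
\begin{itemize}
\item[(i)] If $\lambda\in\Lambda$ and $\lambda x=0$, then $\lambda=0$.
\item[(ii)] $I = \{r\in R : ru_a\in R\}$.
\end{itemize}
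\end{proposition}

\begin{proof} (i) Let $V\subseteq U$ be open normal subgroups. As $\lambda\pi=\lambda$, the coefficients of $\lambda_V$ are invariant under right translation by $H$. Each fibre of $G/V\to G/U$ is a union of orbits of $H\cap U$, all of size $[H\cap U:H\cap V]$, so this index divides every coefficient of $\lambda_U$. The index becomes an arbitrarily large power of $p$ as $V$ shrinks, and hence $\lambda_U=0$.

(ii) For $A=\ZZ$ or $\ZZ_p$, let $A[G/UH]$ be the free $A$-module on the cosets $gUH$. The projection $A[G/U]\to A[G/UH]$ has kernel $A[G/U]x_U$. Given $r\in R$, write $\bar r_U$ for its image in $\ZZ[G/UH]$. Since $\Lambda x$ is compact, and so closed in $\Lambda$, we have $r\in I$ if and only if $\bar r_U=0$ for all $U$.

If $\bar r_U=0$, then $r_U=sx_U$ with $s\in\ZZ[G/U]$, and so $(ru_a)_U = s(\pi^a-1)_U$ has integer coefficients. Thus $r\in I$ implies $ru_a\in R$. Conversely, suppose that $ru_a\in R$. By (\ref{binomial}), its image in $\ZZ_p[G/UH]$ is $a\bar r_U$. So $\bar r_U$ and $a\bar r_U$ both have integer coefficients, and $a\notin\QQ$ forces $\bar r_U=0$.
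\end{proof}

Now put $y := \pi^a-1 = u_ax\in R$. By Proposition \ref{division}(i), elements $r,s$ of $R$ satisfy $ry=sx$ exactly when $s=ru_a$. By (ii), the kernel of the surjection
\[ R^2\to Rx+Ry, \qquad (r,s)\mapsto ry-sx, \]
is therefore isomorphic to $I$. If $R$ were coherent, this kernel would be finitely generated.

However, (i) also allows us to define an additive map
\[ \phi\colon I\to\ZZ_p, \qquad \phi(\lambda x) := \varepsilon(\lambda). \]
It is surjective, since $\phi(\pi^b-1)=b$ for all $b\in\ZZ_p$ by (\ref{binomial}). For $r\in R$ and $z\in I$ we have $\phi(rz)=\varepsilon(r)\phi(z)$, with $\varepsilon(r)\in\ZZ$. So $\phi$ takes any generating set of the $R$-module $I$ to a generating set of the abelian group $\ZZ_p$. As $\ZZ_p$ is uncountable, $I$ is not finitely generated, and Theorem \ref{first thm} follows. \qed

\begin{remark} We have $Rx\cap Ry=Iy$, and $Iy\cong I$ by Proposition \ref{division}(i) applied to $\pi^a$ in place of $\pi$. So the argument also recovers the observation of \cite[Rem. 2.3]{bkl} that $R$ has two principal left ideals whose intersection is not finitely generated. \end{remark}

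\subsection{Examples} The next statement includes all of the groups listed in \cite[Cor. 2.4]{bkl}.

\begin{corollary}\label{examples} If $G$ is an infinite compact $p$-adic analytic group, or any profinite group with a continuous surjection onto $\ZZ_p$, then $\ZZ[[G]]$ is not coherent. \end{corollary}

\begin{proof} In the first case $G$ has an open torsion-free pro-$p$ subgroup \cite[Cor. 8.34 and Th. 4.5]{ddms}, which is necessarily non-trivial. In the second, each Sylow $p$-subgroup of $G$ maps onto $\ZZ_p$. So Theorem \ref{first thm} applies in both. \end{proof}

\section{$n$-coherence results}

From now on $G$ is countably based and $R := \ZZ[[G]]$. We choose open normal subgroups $N_0\supseteq N_1\supseteq\cdots$ that form a basis of neighbourhoods of the identity, and put $R_m := \ZZ[G/N_m]$. Then $R=\varprojlim_m R_m$, and each map $R\to R_m$ is surjective.

\subsection{A splitting criterion} A homomorphism $\alpha\colon R^t\to R^s$ is given by a matrix over $R$, and so induces homomorphisms $\alpha_m\colon R_m^t\to R_m^s$. Conversely, every compatible family $(\alpha_m)_m$ comes from a unique $\alpha$. Products of maps denote composites, read from right to left.

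\begin{proposition}\label{splitting} Let $K$ be the kernel of a homomorphism $\theta\colon R^t\to R^s$. Suppose that for each prime $\ell$ there is a map $\alpha\in\Hom_R(R^t,K)$ with $(1-\alpha)(K)\subseteq\ell K$. Then $K$ is a direct summand of $R^t$. \end{proposition}

\begin{proof} Let $K_m$ be the image of $K$ in $R_m^t$. We first show that $R_m^t$ retracts onto $K_m$.

As an abelian group $K_m$ is free of finite rank, and hence so is the ring $E := \End_{R_m}(K_m)$. The elements of $E$ that extend to $R_m$-homomorphisms $R_m^t\to K_m$ form a left ideal $J$. Given a prime $\ell$, take $\alpha$ as in the statement. The restriction of $\alpha_m$ to $K_m$ lies in $J$. The restriction of $1-\alpha_m$ has image in $\ell K_m$, and so lies in $\ell E$ because $K_m$ is torsion-free. Thus the left ideal $J+\ell E$ contains $1$ and equals $E$. The finitely generated abelian group $E/J$ is therefore divisible by every prime, and so vanishes. Hence $1\in J$, which gives the required retraction.

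As $R^t$ is free and $K\to K_m$ is surjective, this retraction lifts to a map $e^{(m)}\in\Hom_R(R^t,K)$. By construction,
\begin{equation}\label{kills}
(1-e^{(m)})_m \text{ vanishes on } K_m.
\end{equation}
We now combine these maps by forming the endomorphisms
\[ \beta^{(m)} := (1-e^{(0)})(1-e^{(1)})\cdots(1-e^{(m)}) \]
of $R^t$. By (\ref{kills}), the map $\beta^{(m)}_m$ vanishes on $K_m$. Since $e^{(m+1)}$ has image in $K$, the difference
\[ \beta^{(m)}-\beta^{(m+1)} = \beta^{(m)}e^{(m+1)} \]
therefore induces zero on $R_m^t$. So the family $(\beta^{(m)}_m)_m$ is compatible. It defines an endomorphism $\beta$ of $R^t$, and $\beta(K)=0$.

Finally, $\theta e^{(i)}=0$ for all $i$, so that $\theta\beta^{(m)}=\theta$ for all $m$ and hence $\theta\beta=\theta$. Thus $1-\beta$ maps $R^t$ into $K$ and is the identity on $K$.
\end{proof}

\subsection{The proof of Theorem \ref{second thm}}\label{second proof} We use two classical results.

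\begin{itemize}
\item[(B)] For a profinite group $G$ and a prime $\ell$, every profinite $\FF_\ell[[G]]$-module has projective dimension at most $\cd_\ell(G)$ in the category of profinite $\FF_\ell[[G]]$-modules (Brumer \cite[Th. 4.1]{brumer}).
\item[(S)] A compact $p$-adic analytic group of dimension $d$ with no element of order $p$ has cohomological $p$-dimension $d$ (Serre \cite[Cor. (1)]{serre}, building on work of Lazard).
\end{itemize}

A compact $p$-adic analytic group of dimension $d$ is countably based and, as recalled in the proof of Corollary \ref{examples}, has an open torsion-free pro-$p$ subgroup $U$. Then $\cd_p(U)=d$ by (S), and $\cd_\ell(U)=0$ for $\ell\ne p$. So the second assertion of the theorem follows from the first.

To prove the first, take a sequence (\ref{resolution}) with $n=d+1$ and put $K := \ker(\theta_{d+1})$. Coset representatives give a finite basis of $R$ over $\ZZ[[U]]$, so by restriction (\ref{resolution}) is a sequence of the same kind over $\ZZ[[U]]$. Since generators of $K$ over $\ZZ[[U]]$ also generate it over $R$, we may assume that $G=U$. It is then enough to prove the following result.

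\begin{proposition}\label{summand} If $\cd(G)\le d$, then $K$ is a direct summand of $F_{d+1}$. \end{proposition}

\begin{proof} If $d=0$, then $G$ is trivial, $R=\ZZ$ and the claim is clear. So let $d\ge1$ and fix a prime $\ell$. The exact sequences $0\to R_m\xrightarrow{\ell}R_m\to\FF_\ell[G/N_m]\to0$ have surjective transition maps, so in the limit they identify $R/\ell R$ with $\Omega := \FF_\ell[[G]]$. We use a bar to denote $\FF_\ell\otimes_\ZZ-$.

In the exact sequence
\[ 0\to K\to F_{d+1}\to F_d\to\cdots\to F_1\to\im(\theta_1)\to0, \]
every term is torsion-free, and hence flat, over $\ZZ$. The sequence of $\Omega$-modules
\[ 0\to\overline{K}\to\overline{F}_{d+1}\xrightarrow{\bar\theta_{d+1}}\overline{F}_d\to\cdots\to\overline{F}_1\to\cok(\bar\theta_2)\to0 \]
obtained by reducing it modulo $\ell$ is therefore exact. Each $\overline{F}_i$ is free of finite rank over $\Omega$, and each $\bar\theta_i$ is given by a matrix and so is continuous. Thus this is an exact sequence of profinite $\Omega$-modules.

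The module $\im(\bar\theta_{d+1})$ is a $d$-th syzygy of $\cok(\bar\theta_2)$, and so is projective by (B). Hence there is an $\Omega$-linear retraction $\overline{F}_{d+1}\to\overline{K}$. As $F_{d+1}$ is free, the composite $F_{d+1}\to\overline{F}_{d+1}\to\overline{K}=K/\ell K$ lifts to a map $\alpha\in\Hom_R(F_{d+1},K)$, and then $(1-\alpha)(K)\subseteq\ell K$. Since $\ell$ was arbitrary, Proposition \ref{splitting} gives the claim.
\end{proof}

A direct summand of $F_{d+1}$ is finitely generated, and so Theorem \ref{second thm} is proved. \qed

\begin{remark} We end with three comments on the scope of Theorem \ref{second thm}.

\noindent(i) For $d=1$ the bound $d+1$ is optimal, by Corollary \ref{examples}. We make no claim of optimality for $d\ge2$.

\noindent(ii) If $G$ is countably based and $\cd(G)\le d$, then Proposition \ref{summand} shows that $\im(\theta_{d+1})$ is projective. So every module $M$ that admits a sequence (\ref{resolution}) with $n=d+1$ has projective dimension at most $d+1$. In the terminology of \cite{costa}, $\ZZ[[G]]$ is a $(d+1,d+1)$-ring. For earlier results of this kind when $G=\ZZ_p$, see \cite[Rem. 3.7(ii)]{bkl}.

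\noindent(iii) The theorem also applies to arithmetic groups that are not analytic. For instance, the absolute Galois group $G$ of a number field is countably based, and the open subgroup that fixes $\sqrt{-1}$ has cohomological dimension at most $2$ \cite[Chap. II, \S4.4, Prop. 13]{serre-gc}. Hence $\ZZ[[G]]$ is $3$-coherent, although by Corollary \ref{examples} it is not coherent.
\end{remark}

\begin{thebibliography}{10}

\bibitem{brumer} A. Brumer,
\newblock Pseudocompact algebras, profinite groups and class formations,
\newblock J. Algebra {\bf 4} (1966) 442--470.

\bibitem{iit} D. Burns, A. Daoud,
\newblock On Integral Iwasawa Theory, I: preliminaries on $\ZZ[[\ZZ_p]]$,
\newblock manuscript, as cited in \cite{bkl}.

\bibitem{bkl} D. Burns, Y. Kuang, D. Liang,
\newblock On the coherency of completed group algebras,
\newblock arXiv:2401.05506 (2024).

\bibitem{chase} S. U. Chase,
\newblock Direct products of modules,
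\newblock Trans. Amer. Math. Soc. {\bf 97} (1960) 457--473.

\bibitem{costa} D. L. Costa,
\newblock Parameterizing families of non-Noetherian rings,
\newblock Comm. Algebra {\bf 22} (1994) 3997--4011.

\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal,
\newblock Analytic pro-$p$ groups, 2nd ed.,
\newblock Cambridge Stud. Adv. Math. {\bf 61}, Cambridge University Press, Cambridge, 1999.

\bibitem{serre} J-P. Serre,
\newblock Sur la dimension cohomologique des groupes profinis,
\newblock Topology {\bf 3} (1965) 413--420.

\bibitem{serre-gc} J-P. Serre,
\newblock Galois Cohomology,
\newblock Springer, Berlin, 1997.

\end{thebibliography}
\end{document}
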